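# Stable hopfions of arbitrary Hopf invariant in stray field-coupled chiral multilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic hopfions are localized three-dimensional textures whose lines of constant magnetization are closed and linked. They appear in simulations of chiral magnets and have been reported in magnetic multilayers, but the available existence theorems for static hopfions require a Skyrme term or higher-order exchange. We prove that stable hopfions exist in ordinary micromagnetics, with an energy consisting of the exchange, Zeeman, Dzyaloshinskii–Moriya and full stray field terms. We consider a laterally unbounded stack of $N$ chiral layers of alternating chirality, separated and capped by magnetically weaker achiral layers. For arbitrary layer thicknesses and a suitable range of material parameters, we construct a continuous equilibrium with each Hopf invariant between $-N$ and $N$. Up to translations, it is a strict local energy minimizer with respect to all perturbations in the energy space. The hopfion is assembled from one ring-shaped wall per chiral layer, and the interlayer stray field keeps the rings concentric.

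**Contents**

1. Introduction
2. Micromagnetic model
3. A skyrmionium in a single chiral layer
4. Magnetization in the soft layers
5. Stray field energy of $N$ stacked skyrmioniums
6. Existence and stability of hopfions

A. Appendix

## 1 Introduction

A continuous magnetization in space that is uniform at infinity carries an integer, the Hopf invariant, equal to the linking number of two generic lines of constant magnetization. Equilibria for which this integer is nonzero are called hopfions. They are the three-dimensional counterparts of magnetic skyrmions, and came to prominence through the Faddeev model of field theory [5]. In chiral magnets, which possess the Dzyaloshinskii–Moriya interaction (DMI), static hopfions were found numerically by Sutcliffe [18], by Liu, Lake and Zang [12], and by Tai and Smalyukh [19]; see [20] for interfacial DMI. Kent et al. [6] reported them in Ir/Co/Pt multilayers. Recent numerical and ansatz-based studies address isolated hopfions and higher Hopf invariants [8, 13, 17].

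The rigorous theory of static hopfions concerns different models. Lin and Yang [11] obtained minimizers of the Faddeev energy in infinitely many homotopy classes. Bacho and Melcher [1] recently did the same for a fourth-order model of frustrated magnets, and obtained unit charge in strong fields. In both models a higher-order term prevents collapse. Ordinary micromagnetics has no such term: a knot of diameter $\rho$ costs energy of order $\rho$, so prescribing the homotopy class does not even change the infimum of the energy. A hopfion can only be metastable, and its energy barrier has to be exhibited directly. Stability theorems for chiral magnets, such as [9, 10], concern planar skyrmions. To our knowledge, no proof of existence of a stable hopfion has been given in this setting, for any nonzero Hopf invariant.

Here we give such a proof for every Hopf invariant. We consider $N$ chiral layers whose DMI constants alternate in sign, separated and capped by achiral layers of smaller exchange stiffness and magnetization, which we call soft. A perpendicular field is applied, slightly above the value at which a straight $360^\circ$ wall has zero energy. There is no lateral confinement, and the stack may fill the whole space. We show that one and the same stack hosts hopfions of all Hopf invariants from $-N$ to $N$, each a strict local minimizer in $H^1$ up to translations. No symmetry is imposed on the competitors.

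The construction rests on the stacking mechanism of Dubicki, Slastikov, Bernand-Mantel and Muratov [4]. They place one skyrmion in each layer of a multilayer and reduce the stray field energy to Bessel integrals describing the volume and surface charges. For a bilayer they find that these interactions cooperate when the in-plane magnetizations are antiparallel, and bind the skyrmions concentrically; see also [2] for bilayers with opposite DMI. We stack rings of $360^\circ$ wall, known as skyrmioniums, in the same way. The antiparallel arrangement then has a second, topological effect. It forces the magnetization between neighboring rings to cover a hemisphere twice, which contributes $\pm1$ to the Hopf invariant.

Several other ingredients have precedents. Capping a skyrmionium to obtain a hopfion was proposed in [18] and pursued in [6], and the relation between hopfions and straight textures of nearly zero energy is discussed in [17]. Skyrmioniums were computed in [3], and large-radius asymptotics for skyrmions appear in [7]. We decompose the planar Hessian into angular modes as in [10], and use positivity of one component of a hemisphere-valued map in the spirit of [15].

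Our result is perturbative. It requires a weak stray field and a large contrast between the two materials, with thresholds that we do not compute. It does not cover a homogeneous chiral magnet.

The plan is the following. Section 2 sets up the model. Section 3 constructs a stable skyrmionium, and section 4 extends it into the soft layers and computes the Hopf invariant. Section 5 evaluates the stray field interaction between the rings. The main result, Theorem 1, is stated and proved in section 6. Two facts about the straight wall are deferred to the Appendix.

## 2 Micromagnetic model

Write $m=(m^\perp,m^\parallel)\in\mathbb S^2$ for the in-plane and out-of-plane components of the normalized magnetization. In SI units, the energy of a layered ferromagnet occupying $\Omega=\mathbb R^2\times I$ in a perpendicular field $H_a>0$ is

$$
\int_\Omega\Big\{A|\nabla m|^2+D\big(m^\parallel\nabla_\perp\!\cdot m^\perp-m^\perp\!\cdot\nabla_\perp m^\parallel\big)-\mu_0M_sH_a m^\parallel-\frac{\mu_0}{2}M_sH_d\cdot m\Big\}\,d^3r . \tag{2.1}
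$$

The demagnetizing field $H_d$ is curl-free and satisfies $\nabla\cdot(H_d+M_sm)=0$ in $\mathbb R^3$.

The interval $I$ is divided, from bottom to top, into intervals $I^s_0,I^c_1,I^s_1,\dots,I^c_N,I^s_N$ of arbitrary positive lengths. They define the chiral layers $\Omega_n^c=\mathbb R^2\times I_n^c$ and the soft layers $\Omega_n^s=\mathbb R^2\times I_n^s$. Each of the two outer layers is either a half-space, or a slab on whose outer face we impose the anchoring condition $m=\hat z$. We take

$$
(A,M_s,D)=(A_0,M_0,-\sigma_nD_0)\ \text{ in }\Omega_n^c,\qquad (A,M_s,D)=(\varepsilon A_0,\varepsilon M_0,0)\ \text{ in }\Omega_n^s,
$$

where $\sigma_n=(-1)^n$ and $0<\varepsilon\le1$. Let $(w,\sigma)=(1,\sigma_n)$ in $\Omega^c_n$, $(w,\sigma)=(\varepsilon,0)$ in $\Omega_n^s$, and $w=0$ outside $\Omega$.

We measure length in units of $\ell=\sqrt{2A_0/(\mu_0M_0H_a)}$ and energy in units of $A_0\ell$, and set

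$$
\kappa=D_0\ell/A_0,\qquad \delta=M_0/H_a .
$$

As in [4], we subtract the energy density of the uniform state $\hat z$ and integrate the DMI term by parts. With $v=m-\hat z$, the energy becomes

$$
E(m)=\int_\Omega\Big\{w\big(|\nabla v|^2+|v|^2\big)+2\kappa\sigma\, v^\perp\!\cdot\nabla_\perp v^\parallel\Big\}\,d^3r+\delta\big(\|\mathcal P(wv)\|_{L^2}^2-\|wv\|_{L^2}^2\big), \tag{2.2}
$$

where $\mathcal P$ is the orthogonal projection onto gradients in $L^2(\mathbb R^3;\mathbb R^3)$. No thin film approximation is involved. The admissible class is

$$
\mathcal A=\{m:\ |m|=1,\ m-\hat z\in H_0^1(\Omega;\mathbb R^3)\}.
$$

Let $\mathcal X$ be the space of fields in $H^1_0(\Omega;\mathbb R^3)$ that are of class $H^2$ in each layer. If $m\in\mathcal A$ and $m-\hat z\in\mathcal X$, then $m$, extended by $\hat z$, is continuous on $\mathbb R^3\cup\{\infty\}$ and has a Hopf invariant $\mathcal H(m)$.

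We write $\Pi y=y/|y|$ and $P_m=\mathrm{Id}-m\otimes m$, and call $\phi$ tangent to $m$ if $\phi\cdot m=0$. Cylindrical coordinates are $(r,\varphi,z)$. A field is equivariant if it commutes with the rotations $\mathcal R_\varphi$ about the $z$-axis.

The energy is quadratic in $v$. Namely, $E(m)=B(v,v)$ for the symmetric form

$$
B(v,\phi)=\int_\Omega w\big(\nabla v:\nabla\phi+f(v)\cdot\phi\big),\qquad f(v)=v+\kappa\sigma\big(\nabla_\perp v^\parallel,-\nabla_\perp\!\cdot v^\perp\big)+\delta\big(\mathcal P(wv)-wv\big).
$$

For $v\in\mathcal X$ the Euler–Lagrange equations are

$$
P_m\big(-\Delta m+f(v)\big)=0\ \text{ in each layer},\qquad \partial_zm|_{\rm chiral}=\varepsilon\,\partial_zm|_{\rm soft}\ \text{ on each interface}. \tag{2.3}
$$

Define

$$
\lambda=|\nabla m|^2+m\cdot f(v)\in L^2(\Omega),\qquad Q(\phi,\psi)=B(\phi,\psi)-\int_\Omega w\lambda\,\phi\cdot\psi,\qquad Q(\phi)=Q(\phi,\phi).
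$$

A solution of (2.3) satisfies

$$
B(v,\phi)=\int_\Omega w\lambda\, m\cdot\phi\qquad\text{for all }\phi\in H^1_0, \tag{2.4}
$$

and $Q$, restricted to tangent fields, is its Hessian. Since $2m\cdot(\tilde m-m)=-|\tilde m-m|^2$, we also have the exact identity (compare [9, 10])

$$
E(\tilde m)-E(m)=Q(\tilde m-m)\qquad\text{for all }\tilde m\in\mathcal A. \tag{2.5}
$$

We shall twice compare Hessians at nearby maps. Let $\delta=0$. Suppose that in some layer $m'$ has bounded derivatives and $\|m-m'\|_{H^2}\le\tau\le1$. For $\phi$ tangent to $m$, the Sobolev inequalities in that layer give

$$
\|\phi-P_{m'}\phi\|_{H^1}\le C\tau\|\phi\|_{H^1},\qquad \|\lambda-\lambda'\|_{L^2}\le C\tau . \tag{2.6}
$$

The contributions of the layer to $Q(\phi)$ and to $Q'(P_{m'}\phi)$ therefore differ by at most $Cw\tau\|\phi\|_{H^1}^2$.

## 3 A skyrmionium in a single chiral layer

For $\delta=0$ and $\sigma=1$, a $z$-independent magnetization $u$ of an isolated chiral layer has energy

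$$
\int_{\mathbb R^2}\big(|\nabla u|^2+|u-\hat z|^2+2\kappa\,u^\perp\!\cdot\nabla u^\parallel\big)\,d^2r \tag{3.1}
$$

per unit thickness. The map $u=(\sin\theta(r)\,e_r,\cos\theta(r))$ is a critical point if

$$
\mathcal F(\theta,\kappa):=-\theta''-\frac{\theta'}r+\frac{\sin\theta\cos\theta}{r^2}+\kappa\frac{\sin^2\theta}{r}+\sin\theta=0 . \tag{3.2}
$$

We seek $\theta$ close to the straight $360^\circ$ wall $\Theta(x)=4\arctan e^x$, where $x=r-R$ and $R$ is large. With $S=\operatorname{sech}x$ and $T=\tanh x$,

$$
\Theta'=2S,\qquad \sin\Theta=-2ST,\qquad\cos\Theta=1-2S^2 .
$$

We also set

$$
\kappa_*=\frac8\pi,\qquad p=2\kappa_*,\qquad g=\Theta'-\kappa_*\sin^2\Theta,\qquad G(x)=\int_0^xS^2(1-pST^2),\qquad \gamma=\frac G{S^2}.
$$

Then $Sg=2G'$, and $|\gamma|\le\frac12$ by Lemma 4 in the Appendix.

The functions $S$ and $ST$ are annihilated by $-\partial_x^2+1-2S^2$ and $-\partial_x^2+1-6S^2$, respectively. The ground state substitution therefore gives, for $a\in H^1(\mathbb R)$,

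$$
\int\big(a'^2+(1-2S^2)a^2\big)=\int S^2\big((a/S)'\big)^2, \tag{3.3}
$$

$$
\int(a'^2+a^2)\ge6\int S^2a^2\qquad\text{if }a(0)=0. \tag{3.4}
$$

**Lemma 1.** *For all large $R$ there are a number $\kappa_R$, continuous in $R$, and a solution $\theta$ of (3.2) with $\kappa=\kappa_R$, $\theta(0)=0$ and $\theta(\infty)=2\pi$, such that:*

i) *$\|\theta-\Theta(\cdot-R)\|_{H^1(0,\infty)}\le C/R$. The map $u$ is smooth, and $u-\hat z$ and each of its derivatives are $O(e^{-|r-R|/4})$, uniformly in $R$.*

ii) *$\pi\kappa_R=8-b_0R^{-2}+O(R^{-3})$, where $b_0=\frac43-2\int_{\mathbb R}S^2\gamma^2\ge\frac13$.*

iii) *The Hessian of (3.1) at $u$ is nonnegative on tangent $H^1$ fields and vanishes only on $\operatorname{span}\{\partial_1u,\partial_2u\}$.*

*Proof.* Put $\eta=1/R$ and $\chi=\sin\theta/r$.

**Step 1.** We first solve (3.2). The function $\Theta_1=-2S\int_0^x\gamma$ satisfies $-\Theta_1''+\Theta_1\cos\Theta=g$. It is $O((1+|x|)e^{-|x|})$ together with its derivatives. Set

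$$
\Xi=\Theta+\eta\Theta_1,\qquad \theta^0(r)=\Xi(r-R)-\Xi(-r-R).
$$

On $r\ge R/2$ we have $1/r=\eta+O(\eta^2|x|)$, and the terms of order $1$ and $\eta$ in $\mathcal F(\theta^0,\kappa_*)$ cancel. On $r\le R/2$ the smooth odd function $\theta^0$ is exponentially small in $R$, with its derivatives. Hence $\|\mathcal F(\theta^0,\kappa_*)\|_{L^2(0,\infty)}\le C\eta^2$.

We look for $\theta=\theta^0+y$ and $\kappa=\kappa_*+R\nu$, with $y$ in $Y=\{y\in H^1_0(0,\infty):y(R)=0\}$. By Hardy's inequality $\|y/r\|_{L^2}\le2\|y'\|_{L^2}$, the map $(y,\nu)\mapsto\mathcal F(\theta,\kappa)$ is $C^1$ into $H^{-1}(0,\infty)$.

On the ball $\|y\|_{H^1}+|\nu|\le\eta$ we have $\|\chi\|_{L^2}+\|\theta-\Theta\|_{L^\infty}\le C\eta$ and $\|R\sin^2\theta/r-\sin^2\Theta\|_{L^2}\le C\eta$. The derivative of our map thus differs by $O(\eta)$ from

$$
(y,\nu)\mapsto\mathcal Ly+\nu\sin^2\Theta,\qquad \mathcal Ly=-y''-\frac{y'}r+\frac y{r^2}+y\cos\Theta .
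$$

This operator is invertible uniformly in $R$. Indeed, (3.4) gives, for $y\in Y$,

$$
\langle\mathcal Ly,y\rangle=\int_0^\infty\Big(y'^2+y^2\cos\Theta+\frac{y^2}{2r^2}\Big)dr\ge\frac23\|y\|_{H^1}^2 .
$$

The function $y_0=S(r-R)-S(r+R)$ spans a complement of $Y$ in $H_0^1$. It satisfies $|\langle\mathcal Ly,y_0\rangle|\le C\eta\|y\|_{H^1}$ and $\int y_0\sin^2\Theta\to\pi/2$. Up to $O(\eta)$, the operator is therefore block triangular with uniformly invertible diagonal blocks.

The contraction principle yields a solution with

$$
\|y\|_{H^1}+|\nu|\le C\eta^2. \tag{3.5}
$$

It depends continuously on $R$, because so do the map and the side condition $y(R)=0$, viewed as an additional equation.

**Step 2.** We prove i) and ii). Fix $X$ large. The function $\theta$ on $(0,R-X)$ and the function $\theta-2\pi$ on $(R+X,\infty)$ are uniformly small. Each therefore solves an equation $h''+h'/r=c(r)h$ with $c(r)\ge\frac12(1+r^{-2})$. On both intervals $e^{-|x|/2}$ is a supersolution, so $|u-\hat z|\le Ce^{-|x|/2}$.

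The map $u$ is a continuous weak solution on all of $\mathbb R^2$, since a point has zero capacity. Its oscillation on small disks is small, uniformly in $R$. Such solutions of the harmonic map equation with smooth first-order perturbations are smooth, with uniform interior bounds on all derivatives [14]. Interpolation completes the proof of i). In particular, $R|\chi|\le Ce^{-|x|/8}$.

Multiplying (3.2) by $r\theta'$ and integrating gives

$$
\pi\kappa=\int_0^\infty\Big(\frac{\theta'^2}2+1-\cos\theta-\frac{\chi^2}2\Big)dr=8+\frac12\int_0^\infty\Big(\theta'-2\sin\frac\theta2\Big)^2dr-\frac12\int_0^\infty\chi^2dr .
$$

By (3.5), we have $\theta'-2\sin(\theta/2)=-2\eta S\gamma+O(\eta^2)$ and $\chi=\eta\sin\Theta+O(\eta^2)$ in $L^2$. Since $\int\sin^2\Theta=\frac83$ and $\int S^2=2$, this proves ii).

**Step 3.** We decompose the Hessian. Write a tangent field as $\alpha\,(\cos\theta\,e_r,-\sin\theta)+\beta\,e_\varphi$. Expand $(\alpha,\beta)$ into a radial mode $(a,b)$, for which $j=0$, and the modes $(a\cos j\varphi,b\sin j\varphi)$ and $(a\sin j\varphi,-b\cos j\varphi)$ with $j\ge1$. Here

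$$
\lambda=\theta'^2+\chi^2+1-\cos\theta-\kappa(\theta'+\chi\cos\theta).
$$

The Hessian becomes a sum of positive multiples of the forms $Q_j=N_j+K_j$, where, with $d\mu=r\,dr/R$,

$$
\begin{aligned}
N_j(a,b)&=\int\Big(a'^2+b'^2+a^2+b^2+\frac{(ja+b\cos\theta)^2+(jb+a\cos\theta)^2}{r^2}\Big)d\mu,\\
K_j(a,b)&=\int\big(U_aa^2+U_bb^2+2\kappa j\chi\,ab\big)\,d\mu,\\
U_a&=\cos\theta-1-\chi^2+2\kappa\chi\cos\theta,\\
U_b&=\cos\theta-1-\theta'^2+\kappa\theta'+\kappa\chi\cos\theta .
\end{aligned}
$$

For $j/R\to k$, the formal limit of $Q_j$ is

$$
Q_k^\infty(a,b)=\int_{\mathbb R}\Big(a'^2+b'^2+(k^2+1-2S^2)a^2+(k^2+1-6S^2+pS)b^2-2pkST\,ab\Big)dx . \tag{3.6}
$$

By Lemma 5 in the Appendix, this form is strictly positive when $k>0$. It degenerates at $k=0$, where we need two exact identities.

Let $H_j$ be the operator of $Q_j$ in $L^2(d\mu)$. It depends on $j$ only through the diagonal term $j^2/r^2$ and the off-diagonal term $jW$, where $W=2r^{-2}\cos\theta+\kappa\chi$. Translation invariance gives $H_1(\theta',-\chi)=0$. Consequently,

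$$
H_j(\theta',-j\chi)=(j^2-1)\Big(\frac{\theta'}{r^2}-W\chi,\ -\frac{j\chi}{r^2}\Big). \tag{3.7}
$$

Next, multiplying (3.2) by $\theta'$ shows that

$$
r\Big(\frac{\theta'^2+\chi^2}{r^2}-W\chi\theta'\Big)=\frac d{dr}\Big(1-\cos\theta-\frac{\theta'^2+\chi^2}2\Big). \tag{3.8}
$$

Let $\zeta$ be a smooth cutoff depending on $r/R$, equal to $0$ for $r\le R/4$ and to $1$ for $r\ge R/2$. Put $Z_j=\zeta\,(\theta',-j\chi)$. For $j\le R$ the errors caused by $\zeta$ are exponentially small, and (3.7) and (3.8) give

$$
Q_j(Z_j)=(j^2-1)^2\int\frac{\zeta^2\chi^2}{r^2}\,d\mu+O(e^{-cR}). \tag{3.9}
$$

**Step 4.** Suppose that iii) fails along a sequence $R\to\infty$. Then there are $j=j_R$ and $(a,b)\ne0$ with $Q_j(a,b)\le0$, where $(a,b)$ is not a multiple of $(\theta',-\chi)$ if $j=1$.

For $j\ge2$ the integrand of $Q_j$ is at least

$$
\Big(\frac{j^2}{8r^2}+1-Ce^{-|x|/8}\Big)(a^2+b^2).
$$

Hence $j/R$ is bounded, and we may assume that $j/R\to k$. We define $t$ and $(\tilde a,\tilde b)$ as follows.

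- If $k>0$, put $t=0$ and $(\tilde a,\tilde b)=(a,b)$.
- If $j=1$, put $t=0$ and subtract from $(a,b)$ a multiple of $(\theta',-\chi)$, so that $\tilde a(R)=0$.
- If $k=0$ and $j\ne1$, write $(a,b)=\rho Z_j+(\tilde a,\tilde b)$ with $\tilde a(R)=0$, and put $t=\rho(j^2-1)/R^2$. Note that $|\rho|\le R^2|t|$.

Normalize so that $t^2+N_j(\tilde a,\tilde b)=1$. Along a subsequence, $t\to t_\infty$, and $(\tilde a,\tilde b)(R+\cdot)$ converges weakly in $H^1_{\rm loc}$ to some $(a_\infty,b_\infty)\in H^1(\mathbb R)$.

The coefficients of $K_j$ converge locally uniformly and are bounded by $Ce^{-|x|/8}$. The same holds for $\zeta R^2(\theta'/r^2-W\chi)$, whose limit is $g$. When $k=0$, it also holds for $\zeta R^2j\chi/r^2$, whose limit is zero. Thus $K_j(\tilde a,\tilde b)$ passes to the limit, and (3.7) and (3.9) give

$$
0\ge Q_j(a,b)=\frac83t_\infty^2+2t_\infty\int ga_\infty+N_j(\tilde a,\tilde b)+K_j(\tilde a,\tilde b)+o(1).
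$$

If $(t_\infty,a_\infty,b_\infty)$ were zero, the right-hand side would tend to $1$. The triple is therefore nonzero, and by lower semicontinuity

$$
\frac83t_\infty^2+2t_\infty\int ga_\infty+Q^\infty_k(a_\infty,b_\infty)\le0 . \tag{3.10}
$$

For $k>0$ this contradicts Lemma 5. For $k=0$ write $a_\infty=Sh$. Since $|G|\le S^2/2$,

$$
\Big|\int ga_\infty\Big|=2\Big|\int Gh'\Big|\le\sqrt2\,\|Sh'\|_{L^2}.
$$

By (3.3), the left-hand side of (3.10) is at least

$$
\frac23t_\infty^2+\big(\|Sh'\|_{L^2}-\sqrt2|t_\infty|\big)^2+\int(1-6S^2+pS)\,b_\infty^2 .
$$

The last weight is positive because $p>5$. Hence $t_\infty=0$, $b_\infty=0$ and $h$ is constant. Since $a_\infty(0)=0$, the triple vanishes, which is a contradiction. ∎

In the $n$-th chiral layer we place

$$
u_n=(\sigma_nu^\perp,u^\parallel),
$$

which is the corresponding solution for the DMI sign $\sigma_n$. Neighboring rings thus have antiparallel in-plane components.

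For $\delta=0$, the contribution $Q_n^c$ of $\Omega_n^c$ to the Hessian is $\|\partial_z\phi\|_{L^2}^2$ plus the integral in $z$ of the planar Hessian. It is nonnegative and vanishes only on the two translation modes. On tangent fields it differs from $\|\phi\|_{H^1}^2$ by a compact form, since $\lambda$ decays and $|\phi^\parallel|\le|\sin\theta||\phi|$. Consequently, for tangent $\phi$,

$$
Q_n^c(\phi)\ge c_R\|\phi\|^2_{H^1(\Omega_n^c)}\qquad\text{if }\int_{\Omega_n^c}\phi\cdot\partial_iu_n=0\ \text{ for } i=1,2. \tag{3.11}
$$

## 4 Magnetization in the soft layers

Fix signs $s_0,\dots,s_N\in\{\pm1\}$. We first build the cross-section $V=(V_1,V_2,V_3):\mathbb R\times I\to\mathbb S^2$ of the hopfion. In the chiral layers we set

$$
V(x,z)=(\sigma_n\sin\Theta(x),0,\cos\Theta(x)),\qquad z\in I_n^c .
$$

On $\Sigma=\mathbb R\times I_n^s$ we let $V$ minimize $\int_\Sigma(|\nabla V|^2+|V-\hat z|^2)$, with these values on the interfaces and with $V=\hat z$ on an anchored face. Competitors of finite energy are given by

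$$
\big(\sin\omega\sin\Theta,\ \sin\omega\cos\omega\,(1-\cos\Theta),\ 1-\sin^2\omega\,(1-\cos\Theta)\big)
$$

with a suitable $\omega=\omega(z)$, so a minimizer exists. Replacing $V_2$ by $\pm|V_2|$, we arrange that $(-1)^ns_nV_2\ge0$.

Two-dimensional minimizers of such an energy with smooth boundary data are smooth up to the boundary. Their derivatives obey uniform local bounds wherever the local energy is small [16]. Hence $V\to\hat z$ and $\nabla V\to0$ at infinity. The components $V_1$ and $V_2$ are annihilated by

$$
L=-\Delta+1-\lambda_V,\qquad\lambda_V=|\nabla V|^2+1-V_3 .
$$

The maximum principle and elliptic estimates then show that $V-\hat z$ decays exponentially, with its derivatives.

The component $V_2$ cannot vanish identically in $\Sigma$. Otherwise $V$ would take values in a circle, and the winding number of $V(\cdot,z)$ would not depend on $z\in I_n^s$. But this number equals $\sigma_l$ next to the $l$-th chiral layer, and equals zero on an anchored face or for large $|z|$. By the strong maximum principle, $(-1)^ns_nV_2>0$ in $\Sigma$.

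The ground state substitution now gives $\langle L\phi,\phi\rangle\ge\int V_2^2|\nabla(\phi/V_2)|^2$ on $H_0^1(\Sigma;\mathbb R^3)$. The form can therefore vanish only if $\phi=V_2e$ for a constant vector $e$. Such a field is tangent to $V$ only if $e=0$, because the values of $V$ span $\mathbb R^3$. Since $\lambda_V$ decays, we conclude that

$$
\langle L\phi,\phi\rangle\ge c\|\phi\|_{H^1(\Sigma)}^2\qquad\text{for all }\phi\in H^1_0(\Sigma;\mathbb R^3)\text{ tangent to }V. \tag{4.1}
$$

We bend this cross-section into a ring, using the cutoff $\zeta$ of section 3:

$$
m^0(r,\varphi,z)=\mathcal R_\varphi\,\Pi\big(\hat z+\zeta(r)(V(r-R,z)-\hat z)\big). \tag{4.2}
$$

The Hopf invariant of an equivariant map that equals $\hat z$ on the axis is the degree of its cross-section, up to a sign that we fix by convention. To see this, smooth the cross-section so that $-\hat z$ is a regular value. Its preimage consists of coaxial, pairwise unlinked circles. The preimage of a nearby value winds once around each circle, in the sense given by the Jacobian of the cross-section.

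The chiral layers do not contribute to the degree of $V$. On the hemisphere $\{sV_2\ge0\}$ the area form is $d\big((s-V_2)\,d\Phi\big)$, where $\Phi$ is the polar angle in the $(V_3,V_1)$-plane. By Stokes' theorem, the $n$-th soft layer contributes $\frac12(-1)^ns_n(\sigma_n-\sigma_{n+1})$, where $\sigma_0$ and $\sigma_{N+1}$ are to be read as zero. Thus

$$
\mathcal H(m^0)=\frac{s_0}2+s_1+\dots+s_{N-1}+\frac{s_N}2 . \tag{4.3}
$$

**Lemma 2.** *For all large $R$ there is an equivariant $\bar m\in\mathcal A$ with $\|\bar m-m^0\|_{\mathcal X}\le CR^{-1/2}$ such that*

$$
\bar m=u_n\ \text{ in }\Omega_n^c,\qquad P_{\bar m}(-\Delta\bar m+\bar m-\hat z)=0\ \text{ in }\Omega_n^s .
$$

*It is smooth with bounded derivatives in each layer. With $\bar\lambda=|\nabla\bar m|^2+1-\bar m^\parallel$, every $\phi\in H^1_0(\Omega_n^s)$ tangent to $\bar m$ satisfies*

$$
Q_n^s(\phi):=\int_{\Omega_n^s}\big(|\nabla\phi|^2+(1-\bar\lambda)|\phi|^2\big)\ge c\|\phi\|_{H^1}^2 . \tag{4.4}
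$$

*Proof.* We work in one soft layer. All constants are independent of $R$.

**Step 1.** We prove (4.4) with $m^0$ in place of $\bar m$. The corresponding potential is $\lambda^0=\lambda_V(r-R,z)+O(1/R)$.

Choose radial cutoffs with $\zeta_1^2+\zeta_2^2=1$ and $|\nabla\zeta_i|\le C/R$, such that $\zeta_1=0$ for $r\le R/2$ and $\zeta_2=0$ for $r\ge3R/4$. Splitting $\phi$ into $\zeta_1\phi$ and $\zeta_2\phi$ changes the form by $O(R^{-2})\|\phi\|_{L^2}^2$. On the support of $\zeta_2$ the potential is small.

For $\zeta_1\phi$, we discard the angular derivative. At each fixed angle we apply (4.1) to $\sqrt r\,\mathcal R_\varphi^{-1}\zeta_1\phi$, which is tangent to $V(r-R,z)$. The factor $\sqrt r$ produces only the additional potential $-1/(4r^2)=O(R^{-2})$.

The form is therefore at least $c\|\phi\|_{L^2}^2$. Since $\lambda^0$ is bounded, it is also coercive in $H^1$.

**Step 2.** We correct $m^0$ to an exact solution. By Lemma 1 i) and (3.2), $\theta-\Theta(\cdot-R)$ is $O(1/R)$ in $H^2(R/2,2R)$. Outside this interval both $u_l-\hat z$ and $m^0-\hat z$ are exponentially small. Hence $u_l-m^0$ is $O(R^{-1/2})$ in $H^2(\mathbb R^2)$ on each interface. Multiplying these differences by cutoffs in $z$ gives an equivariant extension $\psi_0$ to the soft layer. It vanishes on an anchored face and satisfies $\|\psi_0\|_{H^2}\le CR^{-1/2}$.

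For small $\psi\in H^2$ put

$$
m=\Pi(m^0+\psi),\qquad\Psi(\psi)=P_{m^0}P_m(-\Delta m+m-\hat z)\in L^2 .
$$

The derivatives of $m^0$ are uniformly bounded, and $H^2$ embeds into $L^\infty\cap W^{1,4}$. The first two derivatives of $\Psi$ are therefore uniformly bounded on a fixed ball. The curvature terms in the Laplacian give $|\Psi(0)|\le CR^{-1}e^{-c(|r-R|+|z|)}$, so $\|\Psi(0)\|_{L^2}\le CR^{-1/2}$.

For tangent $\phi\in H^2\cap H_0^1$ we have

$$
D\Psi(0)\phi=P_{m^0}(-\Delta\phi)+(1-\lambda^0)\phi .
$$

By Step 1 and the Lax–Milgram lemma, this operator can be inverted in $H_0^1$. The normal part of $\Delta\phi$ is controlled by $m^0\cdot\Delta\phi=-2\nabla m^0:\nabla\phi-\phi\cdot\Delta m^0$. The inverse is thus uniformly bounded from tangent $L^2$ fields into $H^2$.

The contraction principle gives an equivariant tangent $\phi$ with $\Psi(\psi_0+\phi)=0$ and $\|\phi\|_{H^2}\le CR^{-1/2}$. Set $\bar m=\Pi(m^0+\psi_0+\phi)$. It has the required boundary values. It solves the equation because $P_{m^0}$ is injective on vectors tangent to $\bar m$. Elliptic regularity gives smoothness, and (4.4) follows from Step 1 and (2.6). ∎

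## 5 Stray field energy of $N$ stacked skyrmioniums

At $\delta=\varepsilon=0$ the $N$ rings can be translated independently. We now show that the stray field removes this degeneracy. We follow the computation of [4], keeping the exact dependence on the thicknesses.

Let $v_n$ equal $u_n-\hat z$ in $\Omega_n^c$ and zero elsewhere. The planar Fourier transforms of $u^\parallel-1$ and $\nabla\cdot u^\perp$ are $F_s(q)$ and $qF_v(q)$, where $q$ is the modulus of the wave vector and

$$
F_s(q)=2\pi\int_0^\infty(\cos\theta-1)J_0(qr)\,r\,dr,\qquad F_v(q)=2\pi\int_0^\infty\sin\theta\,J_1(qr)\,r\,dr .
$$

The planar transform of the Coulomb kernel is $e^{-q|z-z'|}/(2q)$. Integrating the transform of the charge density $\nabla\cdot v_n$ against $e^{\pm qz}$ gives $q(\sigma_nF_v\mp F_s)\int_{I_n^c}e^{\pm qz}dz$. For $n<l$, the interaction of two rings with horizontal offset $a\in\mathbb R^2$ is therefore

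$$
2\langle\mathcal Pv_n,v_l(\cdot-a)\rangle=-\frac1{2\pi}\int_0^\infty q^2\omega_{nl}(q)\,(F_s-\sigma_nF_v)(F_s+\sigma_lF_v)\,J_0(q|a|)\,dq . \tag{5.1}
$$

Here $\omega_{nl}(q)=\int_{I_n^c}\int_{I_l^c}e^{-q|z-z'|}dz'dz$ is positive and decays exponentially.

For antiparallel rings, $\sigma_l=-\sigma_n$, the surface-surface, volume-surface and volume-volume terms combine into a perfect square. Since $J_0(t)<1$ for $t>0$, the concentric position is then the unique minimum, as for the bilayer in [4]. For large rings it is a nondegenerate local minimum for every pair.

**Lemma 3.** *For all large $R$ there are numbers $c_{nl}=c_{ln}>0$ such that*

$$
\langle\mathcal P\partial_iv_n,\partial_jv_l\rangle=-c_{nl}\,\delta_{ij}\qquad\text{for } n\ne l,\ \ i,j\in\{1,2\}. \tag{5.2}
$$

*Proof.* Differentiating (5.1) twice at $a=0$ gives (5.2), with

$$
c_{nl}=\frac1{8\pi}\int_0^\infty q^4\omega_{nl}\,(F_s-\sigma_nF_v)(F_s+\sigma_lF_v)\,dq\qquad(n<l).
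$$

By Lemma 1 i) and the bound $|J_0(t)|+|J_1(t)|\le Ct^{-1/2}$, we have $F_s^2+F_v^2\le CR/q$.

For fixed $q>0$ we use the large-argument asymptotics of $J_0$ and $J_1$, together with

$$
\int_{\mathbb R}S^2\cos qx\,dx=\pi q\operatorname{csch}\frac{\pi q}2,\qquad\int_{\mathbb R}ST\sin qx\,dx=\pi q\operatorname{sech}\frac{\pi q}2 .
$$

As $R\to\infty$, they give

$$
\sqrt{\frac q{8\pi R}}\,(F_s,F_v)=-2\pi q\cos\Big(qR-\frac\pi4\Big)\Big(\operatorname{csch}\frac{\pi q}2,\ \operatorname{sech}\frac{\pi q}2\Big)+o(1).
$$

Dominated convergence and the Riemann–Lebesgue lemma yield

$$
\frac{c_{nl}}R\to2\pi^2\int_0^\infty q^5\omega_{nl}\Big(\operatorname{csch}\frac{\pi q}2-\sigma_n\operatorname{sech}\frac{\pi q}2\Big)\Big(\operatorname{csch}\frac{\pi q}2+\sigma_l\operatorname{sech}\frac{\pi q}2\Big)dq .
$$

The limit is positive because $\operatorname{csch}t>\operatorname{sech}t$ for $t>0$. ∎

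## 6 Existence and stability of hopfions

We now switch on the stray field and the exchange coupling between the layers.

**Theorem 1.** *Fix $N\ge1$ and the layer thicknesses. There is $\kappa_0<8/\pi$ such that for every $\kappa\in(\kappa_0,8/\pi)$ there is $\delta_0>0$ with the following property. Let*

$$
0<\delta\le\delta_0,\qquad 0<\varepsilon\le\delta_0\,\delta .
$$

*Then for each choice of $s_0,\dots,s_N\in\{\pm1\}$, equations (2.3) have an equivariant solution $m\in\mathcal A$, continuous in $\overline\Omega$ and smooth inside each layer, such that:*

i) *$\mathcal H(m)=\frac12s_0+s_1+\dots+s_{N-1}+\frac12s_N$. In particular, every integer from $-N$ to $N$ occurs.*

ii) *There are $c,\rho>0$ such that every $\tilde m\in\mathcal A$ with $d(\tilde m):=\inf_{a\in\mathbb R^2}\|\tilde m-m(\cdot-a)\|_{H^1}\le\rho$ satisfies*

$$
E(\tilde m)\ge E(m)+c\,d(\tilde m)^2 .
$$

iii) *$\|m-m^0\|_{\mathcal X}\le CR^{-1/2}$, where $m^0$ is the ring (4.2), whose radius satisfies $R^2(8-\pi\kappa)\to b_0$ as $\kappa\to8/\pi$.*

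*For $N=1$ it suffices that $0\le\delta\le\delta_0$ and $0<\varepsilon\le\delta_0$.*

*Proof.* By Lemma 1 ii) and continuity, every $\kappa<8/\pi$ close enough to $8/\pi$ equals $\kappa_R$ for some $R$ to which Lemmas 1–3 apply. Moreover, $R$ can be chosen to tend to infinity as $\kappa\to8/\pi$. Fix this $R$. The constants $c$ and $C$ in Steps 1–3 may depend on $R$, but not on $\delta$ or $\varepsilon$.

**Step 1.** We construct the solution. For equivariant $\phi\in\mathcal X$ tangent to $\bar m$, put $m=\Pi(\bar m+\phi)$ and

$$
\mathcal G(\phi,\delta,\varepsilon)=\Big(P_{\bar m}P_m\big(-\Delta m+f(m-\hat z)\big),\ \ P_{\bar m}\big(\partial_zm|_{\rm chiral}-\varepsilon\,\partial_zm|_{\rm soft}\big)\Big).
$$

This map is smooth near the origin. Its values are equivariant tangent fields, of class $L^2$ in the layers and $H^{1/2}$ on the interfaces. Its zeros solve (2.3), and $\mathcal G(0,0,0)=0$ by Lemmas 1 and 2.

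The linear problem for $D_\phi\mathcal G(0,0,0)$ is triangular. In each chiral layer it is a Neumann problem associated with $Q_n^c$. Equivariant fields are orthogonal to $\partial_iu_n$, so by (3.11) this problem has a unique equivariant weak solution. The solution lies in $H^2$, because the normal part of its Laplacian is controlled as in Lemma 2 and $\partial_zu_n=0$. Its traces supply Dirichlet data for the soft layers, where (4.4) gives unique solvability in $H^2$.

Thus $D_\phi\mathcal G(0,0,0)$ is an isomorphism. The implicit function theorem gives a solution with

$$
\|m-\bar m\|_{\mathcal X}\le C(\delta+\varepsilon). \tag{6.1}
$$

It is smooth inside each layer by elliptic regularity. For small $\delta_0$, iii) follows from Lemma 2. In particular, $m$ is uniformly close to $m^0$, hence homotopic to it, and (4.3) gives i).

Horizontal translates of $m$ also satisfy (2.4), with translated $\lambda$. Subtract (2.4) for $m$ from (2.4) for a translate, test with a field tangent to $m$, and pass to the limit in the difference quotient. This gives

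$$
Q(\partial_im,\psi)=0\qquad\text{for } i=1,2\text{ and all tangent }\psi\in H_0^1(\Omega). \tag{6.2}
$$

**Step 2.** We estimate $Q$ on perturbations that do not displace the rings. Let $\|\psi\|_w^2=\int w(|\nabla\psi|^2+|\psi|^2)$. Suppose that $\psi\in H^1_0(\Omega)$ is tangent to $m$ and

$$
\int_{\Omega_n^c}\psi\cdot\partial_iu_n=0\qquad\text{for all }n\text{ and }i=1,2. \tag{6.3}
$$

The field $\bar\psi=P_{\bar m}\psi$ also satisfies (6.3). By (2.6) and (6.1),

$$
Q(\psi)\ge\sum_nQ_n^c(\bar\psi)+\varepsilon\sum_nQ_n^s(\bar\psi)-C(\delta+\varepsilon)\|\psi\|_w^2 .
$$

In each soft layer, subtract from $\bar\psi$ a tangent extension of its traces and apply (4.4) to the difference. This gives

$$
Q_n^s(\bar\psi)\ge c\|\bar\psi\|^2_{H^1(\Omega_n^s)}-C\sum_l\|\bar\psi\|^2_{H^1(\Omega_l^c)} .
$$

Combining these bounds with (3.11), we obtain, for small $\delta$ and $\varepsilon$,

$$
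Q(\psi)\ge c\|\psi\|_w^2 . \tag{6.4}
$$

**Step 3.** We turn to relative displacements of the rings. Let $\xi_1=0$ and $\xi_2,\dots,\xi_N\in\mathbb R^2$, and put $|\xi|^2=\sum_n|\xi_n|^2$. Let $\xi(z)$ be the continuous function that equals $\xi_n$ on $I_n^c$, is affine on the inner soft intervals, and is constant on the outer ones. The field $\phi_\xi=\sum_i\xi^i(z)\,\partial_im$ is tangent to $m$.

By (6.2), for tangent $\psi$,

$$
Q(\phi_\xi,\psi)=\sum_i\big[Q(\xi^i\partial_im,\psi)-Q(\partial_im,\xi^i\psi)\big].
$$

All local terms without $z$-derivatives cancel in this difference. What remains is

$$
\begin{aligned}
Q(\phi_\xi,\psi)={}&\varepsilon\sum_i\int_\Omega(\xi^i)'\big(\partial_im\cdot\partial_z\psi-\partial_z\partial_im\cdot\psi\big)\\
&+\delta\sum_i\Big(\langle\mathcal P(w\xi^i\partial_im),w\psi\rangle-\langle\mathcal P(w\,\partial_im),w\xi^i\psi\rangle\Big).
\end{aligned} \tag{6.5}
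$$

In particular,

$$
|Q(\phi_\xi,\psi)|\le C(\sqrt\varepsilon+\delta)\,|\xi|\,\|\psi\|_w . \tag{6.6}
$$

Now take $\psi=\phi_\xi$ in (6.5). The first line is $O(\varepsilon)|\xi|^2$. By (6.1), $w\,\partial_im=\sum_n\partial_iv_n+O(\delta+\varepsilon)$ in $L^2$. The self-interactions cancel in the second line, and Lemma 3 evaluates its leading part as

$$
-\delta\sum_{n\ne l}c_{nl}(\xi_n-\xi_l)\cdot\xi_l=\delta\sum_{n<l}c_{nl}|\xi_n-\xi_l|^2 .
$$

Since $\xi_1=0$ and all $c_{nl}$ are positive,

$$
Q(\phi_\xi)\ge\big(c\delta-C\delta^2-C\varepsilon\big)|\xi|^2 . \tag{6.7}
$$

By (6.1), the matrices $\int_{\Omega_n^c}\partial_im\cdot\partial_ju_n$ are invertible. Every tangent field can therefore be written as $\phi=a\cdot\nabla_\perp m+\phi_\xi+\psi$, with $a\in\mathbb R^2$ and $\psi$ satisfying (6.3). Combining (6.2), (6.4), (6.6) and (6.7), we find

$$
Q(\phi)\ge\frac c2\|\psi\|_w^2+\big(c\delta-C\delta^2-C\varepsilon\big)|\xi|^2 .
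$$

The last coefficient is positive when $\delta\le\delta_0$, $\varepsilon\le\delta_0\delta$ and $\delta_0$ is small. For $N=1$ the last term is absent. In either case there is $c_1=c_1(R,\delta,\varepsilon)>0$ such that

$$
Q(\phi)\ge c_1\|\phi\|_{H^1}^2\qquad\text{for tangent }\phi\text{ orthogonal in }L^2\text{ to }\partial_1m\text{ and }\partial_2m. \tag{6.8}
$$

**Step 4.** It remains to pass from the Hessian to the energy. All parameters are now fixed. Let $d(\tilde m)$ be small, and translate $\tilde m$ so as to minimize its $L^2$ distance to $m$. Then $\phi=\tilde m-m$ is orthogonal to $\partial_1m$ and $\partial_2m$. It is also small in $H^1$, since $\|m-m(\cdot-a)\|_{L^2}$ is small only for small $a$.

Write $\phi=\phi^T+hm$, where $\phi^T=P_m\phi$ and $h=-|\phi|^2/2$. The field $\phi^T$ satisfies the hypotheses of (6.8). We have $\|h\|_{L^2}+\|h\|_{L^3}\le C\|\phi\|_{H^1}^2$ and $|\nabla h|\le|\phi||\nabla\phi|$.

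The mixed exchange term in $Q(\phi)$ involves

$$
\nabla\phi^T:\nabla(hm)=h\,\nabla\phi^T:\nabla m-\sum_{i=1}^3\partial_ih\,(\phi^T\cdot\partial_im).
$$

Its integral is $O(\|\phi\|_{H^1}^3)$, because $\nabla m\in L^6$. The terms involving both $f$ and $h$ are bounded by $C\|h\|_{L^2}\|\phi\|_{H^1}$. Since $|\phi|\le2$, we also have $\int|\lambda|h^2\le\|\lambda\|_{L^2}\|\phi\|_{L^6}^3$. Hence (2.5) and (6.8) give

$$
E(\tilde m)-E(m)\ge c_1\|\phi^T\|_{H^1}^2+\varepsilon\|\nabla(hm)\|_{L^2}^2-C\|\phi\|_{H^1}^3\ge c\|\phi\|_{H^1}^2
$$

for small $\|\phi\|_{H^1}$. This proves ii). ∎

The competitors in ii) need not be continuous, equivariant or homotopic to $m$. They may, for example, contain Bloch points. The sign $s_n$ records whether the magnetization in the $n$-th soft layer circulates clockwise or counterclockwise around the axis. All $2^{N+1}$ patterns of circulation are thus stable in the same sample, and reversing the circulation in an outer layer changes the Hopf invariant by one.

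## A Appendix

We prove the two facts about the straight wall that were used in section 3. Recall that $p=16/\pi=5.092\ldots$ and $S^2+T^2=1$.

**Lemma 4.** *On $\mathbb R$ we have $|\gamma|\le\frac12$. Where $pS\ge4$, we have $4\gamma^2+T^2(pS-4)<1$.*

*Proof.* Since $G$ is odd, it suffices to consider $x\ge0$. As a function of $T\in[0,1]$,

$$
G=T-\frac2\pi\big(\arcsin T-TS(1-2T^2)\big),\qquad\frac{dG}{dT}=1-pT^2S,\qquad G|_{T=1}=0 .
$$

The derivative of $G+\frac12(1-T^2)$ has the sign of $\sqrt{(1-T)/(1+T)}-pT^2$, which is decreasing. The function therefore attains its minimum at an endpoint, where it is nonnegative. Thus $\gamma\ge-\frac12$.

Next let $h=G-0.46(1-T^2)$, so that $h'=1+0.92\,T-pT^2S$. The function $h'/T^2$ is convex. Moreover, $h'(0.6)>0.08$, $h'(0.65)<-0.03$ and $h'(1)>0$. The maximum of $h$ is therefore attained either at $T=1$, where $h=0$, or in $[0.6,0.65]$. On that interval $h'\le0.14$, while $h(0.6)<-0.018$, so $h<0$ there. Thus $\gamma\le0.46$, which proves the first claim.

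If $pS\ge4$, then $S\ge\pi/4$ and $T^2<3/p$. Hence $G\ge T-pT^3/3\ge0$, and so $4\gamma^2\le4(0.46)^2<0.85$. Finally,

$$
T^2(pS-4)\le2p(1-S)\Big(S-\frac\pi4\Big)\le\frac p2\Big(1-\frac\pi4\Big)^2<0.12 .
$$

Adding the two bounds proves the second claim. ∎

**Lemma 5.** *For every $k>0$, the form (3.6) satisfies $Q_k^\infty(a,b)>0$ for all nonzero $(a,b)\in H^1(\mathbb R;\mathbb R^2)$.*

*Proof.* Since $ST$ is odd, the form splits into two parity classes.

Suppose first that $a$ is even and $b$ is odd. Apply (3.4) to $b$, minimize pointwise in $b$, and use (3.3) with $a=Sh$. With $y=pS$, this gives

$$
Q_k^\infty\ge\int S^2h'^2+k^2\int\Big(1-\frac{y^2T^2}{k^2+y}\Big)a^2 .
$$

Put $\tau=4k^2/(4+k^2)$. Expanding $\int(Sh'-\tau Gh/S)^2\ge0$ and integrating by parts, we find

$$
\int S^2h'^2\ge-\int\big(\tau(1-yT^2)+\tau^2\gamma^2\big)a^2 .
$$

Combining the two inequalities yields

$$
Q_k^\infty\ge\frac{k^4}{4+k^2}\int\Big(1-\frac{yT^2(y-4)}{k^2+y}-\frac{16\gamma^2}{4+k^2}\Big)a^2 .
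$$

By Lemma 4 the bracket is positive everywhere, so $Q_k^\infty>0$ if $a\ne0$. If $a=0$, then $Q_k^\infty\ge k^2\int b^2$ by (3.4).

Suppose now that $a$ is odd and $b$ is even. Since $p>5$,

$$
1-6S^2+pS\ge(1-S)(1+6S)=\beta^2T^2,\qquad\text{where }\beta=\sqrt{\frac{1+6S}{1+S}} .
$$

Applying (3.4) to $a$, we obtain

$$
\begin{aligned}
Q_k^\infty&\ge\int\Big(b'^2+(4S^2a^2+k^2b^2)+(k^2a^2+\beta^2T^2b^2)-2pkS|T||ab|\Big)\\
&\ge\int\Big(b'^2+2k\big(2S+\beta|T|-pS|T|\big)|ab|\Big).
\end{aligned}
$$

We claim that $2/|T|+\beta/S>p$. For $S\ge\frac12$ we have $\beta^2\ge\frac83$, and Hölder's inequality with $S^2+T^2=1$ gives

$$
\frac2{|T|}+\frac\beta S\ge\Big(4^{1/3}+(8/3)^{1/3}\Big)^{3/2}>5.12 .
$$

For $S\le\frac12$ we use that $\beta/S$ decreases in $S$. The sum is then at least $2+2\sqrt{8/3}>5.2$, which proves the claim.

Hence $Q_k^\infty\ge\int b'^2$, which is positive if $b\ne0$. If $b=0$, then $Q_k^\infty\ge k^2\int a^2$ by (3.3). ∎
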